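\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chr}{char}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\M}{\mathfrak M}
\newcommand{\V}{\mathfrak V}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}

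\title{The Freiheitssatz for Free Products\\ of (Generic) Poisson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Freiheitssatz for one-relator free products of arbitrary generic Poisson domains, and of arbitrary Poisson domains, of characteristic zero. We also characterize the varieties of generic Poisson algebras that satisfy the Freiheitssatz, and find the exact range of degrees in which it survives in positive characteristic.

\smallskip
\noindent\emph{Key words:} Freiheitssatz; generic Poisson algebra; Poisson field; free product; algebraically closed algebra

\noindent\emph{Mathematics Subject Classification:} 17B63; 17A30; 17A50
\end{abstract}

\section{Introduction}

Magnus's Freiheitssatz~\cite{Magnus} says that a cyclically reduced relation involving a given generator of a free group has no consequences among the other generators. It was found later that the theorem holds for one-relator free products of arbitrary locally indicable groups~\cite{Brodskii,Howie}. In another direction, if a group has $n$ generators and $m<n$ relations, then some $n-m$ of the generators freely generate a free group~\cite{Rom}.

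The theory of Lie algebras follows the same pattern. Shirshov proved the Freiheitssatz~\cite{ShLie}, and Bokut embedded every Lie algebra into an algebraically closed one~\cite{Bokut62}. Several relations and free products are treated in~\cite{Kh,Kr}. For other varieties, see the survey~\cite{Mikh}.

Following~\cite{Shest}, by a generic Poisson algebra ($\GP$-algebra) over a field $\Bbbk$ we mean a unital commutative associative algebra with a bilinear bracket such that
\begin{gather*}
\{a,a\}=0,\qquad \{a,bc\}=\{a,b\}c+b\{a,c\}.
\end{gather*}
The Jacobi identity defines the subvariety $\Pois\subset\GP$ of Poisson algebras. The letter $\M$ will always stand for one of these two varieties, $\M(X)$ for its free algebra, and $A*B$ for the free product in~$\M$. Ideals and homomorphisms refer to both operations, and $(f)$ is the ideal generated by~$f$. When the bracket is ignored we speak of ring ideals and ring homomorphisms; the latter are unital and $\Bbbk$-linear. An $\M$-domain ($\M$-field) is an algebra from $\M$ which is a domain (a field) as a ring.

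A variety $\V$ satisfies the Freiheitssatz if $(f)\cap\V(X)=0$ for every $f\in\V(X\cup\{x\})\setminus\V(X)$, where $X=\{x_1,x_2,\dots\}$. In characteristic zero, this was proved for $\Pois$ by Makar-Limanov and Umirbaev~\cite{MLU} and for $\GP$ by Kolesnikov, Makar-Limanov and Shestakov~\cite{KMLS}. Both proofs send $x_1,x_2,\dots$ to functions in finitely many variables, chosen by means of the theory of polynomial identities, and then solve a differential equation. Thus both depend on the freeness of the algebra of coefficients. The algebras constructed in~\cite{KMLS} are \emph{conditionally closed}: they contain a root of every $f$ which is not a constant function on them. This is weaker than being \emph{algebraically closed}~\cite{Bokut66}, which for an algebra $A$ means that every $f\in A*\M(x)$ outside $A$ has a root in~$A$.

We remove the freeness assumption and determine how far the other assumptions can be relaxed. The characteristic is zero except in the third item.
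\begin{itemize}\itemsep=2pt
\item Two arbitrary $\M$-fields $K$ and $L$ embed into $(K*L)/(f)$ if and only if $f$ is not an invertible element of the subring $K\otimes L$. For algebraically closed $\Bbbk$, the only exceptional relators are the products $ab$ with $a\in K^\times$, $b\in L^\times$. This is our main result; Theorem~\ref{thm:main} states it for all domains.
\item A nonzero algebra from $\M$ embeds into an algebraically closed one if and only if it is a domain (Corollary~\ref{cor:closed}).
\item In characteristic $p>0$, the Freiheitssatz holds for all relators of degree less than $p$ in~$x$, even with coefficients in an arbitrary $\M$-field. It fails in every degree $\ge p$ (Theorem~\ref{thm:eq} and Remark~\ref{rem:p}).
\item A nontrivial variety of $\GP$-algebras satisfies the Freiheitssatz if and only if its free algebra has no zero divisors (Theorem~\ref{thm:var}).
\end{itemize}
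Each of Theorems~\ref{thm:var} and~\ref{thm:eq} contains the Freiheitssatz of~\cite{KMLS} and that of~\cite{MLU}. We also obtain $n-m$ free generators in an algebra with $n$ generators and $m$ relations (Theorem~\ref{thm:many}). This last result is partial, since it assumes that the algebra has no nilpotent elements.

Section~\ref{sec:coord} extends the power series method of~\cite{MLU} to infinitely many variables and combines it with the idea of conditional closedness from~\cite{KMLS}. Free products need a different method. We show that $K*L$ is a polynomial ring over $K\otimes L$, and that a suitably nondegenerate zero of a relator extends to a zero of the whole ideal it generates. For $\GP$ this is done by eliminating a leading word, as in Shirshov's work on anti-commutative algebras~\cite{ShAC}. For $\Pois$, the Jacobi identity makes the relator interact with the multiplication tables of both factors, and infinitely many compatibility conditions arise. As in the formal theory of differential equations~\cite{Gold}, they correspond to syzygies between symbols. Here the symbols lie in a free product of two abelian Lie algebras, and we prove in Section~\ref{sec:syz} that all the relevant syzygies are trivial.

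\section{Coordinates and the Freiheitssatz for subvarieties}\label{sec:coord}

\subsection{Preliminaries on coordinates}

\begin{definition}
A subset $T$ of a commutative algebra $A$ is a \emph{system of coordinates} if the elements $dt$, $t\in T$, form a basis of the module of K\"ahler differentials $\Omega_{A/\Bbbk}$. We then write $da=\sum_t\partial_t(a)\,dt$.
\end{definition}

Every derivation $D$ from $A$ to an $A$-module satisfies $D(a)=\sum_t\partial_t(a)D(t)$. Every field has a system of coordinates; in characteristic zero these are the transcendence bases. Coordinates remain such under localization and under separable algebraic extension of fields. Polynomial algebras have coordinates, and so does a tensor product of algebras with coordinates. In particular, $\M(X)$ is a domain with coordinates, being the symmetric algebra of a free anti-commutative or Lie algebra. If $\partial_t(g)$ is invertible, then $T\setminus\{t\}$ gives coordinates on $A/gA$.

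\begin{lemma}\label{lem:coord}
Let $T$ be a system of coordinates on $A$, and let $(\pi_{st})_{s,t\in T}$ be an alternating matrix over~$A$. There is a unique $\GP$-bracket on $A$ with $\{s,t\}=\pi_{st}$. It is a Poisson bracket if the Jacobi identity holds on~$T$. A ring homomorphism from $A$ to a $\GP$-algebra is a homomorphism if it preserves the brackets of coordinates.
\end{lemma}

\begin{proof}
Put $\{a,b\}=\sum_{s,t}\pi_{st}\partial_s(a)\partial_t(b)$. The remaining claims hold because a bracket and its Jacobi expression $[\ad a,\ad b](c)-\{\{a,b\},c\}$ are derivations in each argument. Here $\ad a=\{a,\cdot\}$.
\end{proof}

For the same reason, the fraction field of an $\M$-domain and a separable algebraic extension of an $\M$-field are $\M$-fields. In characteristic zero, minimal prime ring ideals are stable under derivations~\cite[Section~3.3]{Dix}, so every nonzero algebra from $\M$ has a homomorphism to an $\M$-field.

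\subsection{Equations in power series}

\begin{proposition}\label{prop:series}
Let $\chr\Bbbk=0$. Every $\GP$-domain $A$ embeds into a $\GP$-domain $\hat A$ which satisfies all identities of $A$ and contains a root of every $f\in A*_{\GP}\GP(x)$ that is not a constant function on~$A$.
\end{proposition}

\begin{proof}
\emph{The algebra $\hat A$.} Let $K$ be the algebraic closure of the fraction field of $A$, let $T\subseteq A$ be a transcendence basis, and put $\pi_{st}=\{s,t\}$. Let $\hat A$ consist of the series $\sum_{n\ge0}a_n$, where $a_n\in K[\xi_t\mid t\in T]$ is a homogeneous polynomial of degree~$n$. This is a domain. Denote by $\fm_n$ the set of series without terms of degree less than $n$, and put $D_t=\partial/\partial\xi_t$. For fixed $a\in\hat A$, $n$ and $d$,
\begin{gather}\label{eq:conv}
D^\alpha a\in\fm_n\quad\text{for all but finitely many multi-indices $\alpha$ with }|\alpha|\le d.
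\end{gather}
Every $c\in K$ is algebraic over a field generated by finitely many coordinates. Hence $\tau(c)=\sum_\alpha\partial^\alpha(c)\xi^\alpha/\alpha!$ defines a ring embedding $\tau\colon K\to\hat A$, and $\tau\partial_t=D_t\tau$. By~\eqref{eq:conv}, the formula
\begin{gather*}
\{a,b\}=\sum_{s,t}\tau(\pi_{st})D_s(a)D_t(b)
\end{gather*}
defines a continuous $K$-bilinear $\GP$-bracket on $\hat A$, for which $\tau$ is a homomorphism. The $K$-span of $\tau(A)$ is a subring containing all $\xi_t=\tau(t)-t$, so it is dense. Thus $\hat A$ satisfies the polylinear identities of~$A$, and hence all of its identities.

\emph{Differential expressions.} Let $\mathcal D$ be the ring of formal, possibly infinite, sums $g=\sum_\mu c_\mu\mu$. Here $c_\mu\in K$, the $\mu$ are monomials in variables $y_\alpha$, and both the degrees of the monomials and the orders $|\alpha|$ occurring in $g$ are bounded. For $a\in\hat A$, let $g[a]$ be obtained by replacing $c_\mu$ with $\tau(c_\mu)$ and $y_\alpha$ with $D^\alpha a$. By~\eqref{eq:conv}, only finitely many monomials of bounded degree and order contribute modulo~$\fm_n$, so $g\mapsto g[a]$ is a well-defined ring homomorphism.

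Extend $\partial_t$ to $\mathcal D$ by letting it raise the $t$-th entry of $\alpha$ in $y_\alpha$ by one. Then $(\partial_tg)[a]=D_t(g[a])$. A given monomial occurs in $\partial_tg$ for only finitely many~$t$. Therefore $\sum_{s,t}\pi_{st}\partial_s(g)\partial_t(h)$ is an element of $\mathcal D$, and its value at $a$ is $\{g[a],h[a]\}$. By induction on an expression for~$f$, there is $g\in\mathcal D$ with $f(a)=g[a]$ for all $a\in\hat A$. Since $f$ is not constant on $A$, we have $g\notin K$. We may replace $g$ by a nonconstant divisor of the least degree.

\emph{An initial value.} Let $y_\beta$ be a variable of the largest order $d=|\beta|$ occurring in~$g$. For a finite set $Y$ of variables of order at most $d$, let $g_Y$ be the polynomial obtained by setting the other variables to zero. Choose $Y_0$ so that $g_{Y_0}$ involves $y_\beta$ and has the same degree as $g$, and choose $v_0\in K^{Y_0}$ with $g_{Y_0}(v_0)\ne0$.

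For $Y\supseteq Y_0$, there are finitely many factorizations $g_Y=g'g''$ with nonconstant factors and $g'(v_0)=1$. These finite sets form an inverse system under restriction, since the degrees of the factors always add up to $\deg g$ and so cannot drop. If all the sets were nonempty, an element of the inverse limit would give a proper factorization of~$g$. Hence some $g_Y$ is irreducible. By the Nullstellensatz, there is $v\in K^Y$ at which $g_Y$ vanishes and $\partial g_Y/\partial y_\beta$ does not. Extend $v$ by zeros and put $\gamma_\alpha=(\partial g/\partial y_\alpha)(v)$.

\emph{The solution.} For $a_1=\sum v_\alpha\xi^\alpha/\alpha!$ we have $g[a_1]\in\fm_1$. Suppose that $n\ge1$, $a_n\equiv a_1\pmod{\fm_{d+1}}$ and $g[a_n]\in\fm_n$. If $b$ is a form of degree $n+d$, then
\begin{gather*}
g[a_n+b]\equiv g[a_n]+\sum_{|\alpha|=d}\gamma_\alpha D^\alpha b\pmod{\fm_{n+1}}.
\end{gather*}
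Take a finite set of the $\xi_t$ containing those in $\xi^\beta$ and those in the degree $n$ component of $g[a_n]$. In these variables, $\sum\gamma_\alpha D^\alpha$ maps the forms of degree $n+d$ onto the forms of degree $n$, because its transpose is multiplication by a nonzero form. So we can choose $a_{n+1}=a_n+b$ with $g[a_{n+1}]\in\fm_{n+1}$. The limit of the $a_n$ is a root of~$f$.
\end{proof}

\begin{theorem}\label{thm:var}
Let $\chr\Bbbk=0$, and let $\V$ be a variety of $\GP$-algebras containing a nonzero algebra. The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $\V$ satisfies the Freiheitssatz;
\item[\rm(ii)] the free algebra $\V(X)$ of countable rank has no zero divisors;
\item[\rm(iii)] $\V$ is generated by a domain.
\end{enumerate}
\end{theorem}

\begin{proof}
If $ab=0$ for nonzero $a,b\in\V(X)$, then $f=1-ax$ does not lie in $\V(X)$, and $b=bf\in(f)$. Thus (i) implies~(ii).

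Assume (ii), put $A=\V(X)$, and let $f\in\V(X\cup\{x\})\setminus A$. If $x_N$ does not occur in $f$, then $f(x_N)\ne f(0)$. By Proposition~\ref{prop:series}, $f$ has a root in $\hat A\in\V$. We obtain a homomorphism $\V(X\cup\{x\})\to\hat A$ which kills $f$ and is injective on~$A$. This proves~(i).

Clearly (ii) implies (iii). Conversely, let a domain generate $\V$, and let $g,h\in\V(X)$ be nonzero. Choose tuples $a$, $b$ in this domain with $g(a)\ne0$ and $h(b)\ne0$. Both $g$ and $h$ are nonzero at $a+\lambda(b-a)$ for all but finitely many $\lambda\in\Bbbk$, so $gh\ne0$.
\end{proof}

For instance, the Freiheitssatz holds in the variety generated by $\Sym(M)$ for every anti-commutative algebra $M$, in particular for every Malcev algebra.

\section{Syzygies in free products of abelian Lie algebras}\label{sec:syz}

In this section the ground field $F$ is arbitrary. Let $Z=T\sqcup S$. Call two letters \emph{related} if both lie in $T$ or both lie in~$S$. Let $\ff$ be the free Lie algebra on $Z$, and let $\fr$ be its ideal generated by the commutators of related letters. Then $\fg=\ff/\fr$ is the free product of the abelian Lie algebras $\ft$ and $\fs$ with bases $T$ and~$S$. All these algebras are graded by length. A dot denotes the adjoint action of an enveloping algebra.

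Let $\varphi\colon\Phi\to\fh$ be a homomorphism from a module over a Lie algebra $\fh$ to the adjoint module. Denote by $\Phi_0$ the span of the elements $\varphi(a)a$, $a\in\Phi$. It lies in $\ker\varphi$ and contains all $\varphi(a)b+\varphi(b)a$. We call its elements \emph{trivial syzygies}. The next lemma is a standard argument with crossed modules; see~\cite{KL} for this notion.

\begin{lemma}\label{lem:crossed}
If every central extension of the Lie algebra $\fn=\varphi(\Phi)$ splits, then $\ker\varphi\cap\fn\Phi=\Phi_0$.
\end{lemma}

\begin{proof}
For $x\in\fh$ we have $x(\varphi(a)a)=\varphi(xa)a+\varphi(a)(xa)$, so $\Phi_0$ is a submodule. The operation $[a,b]=\varphi(a)b$ on $N=\Phi/\Phi_0$ is alternating. It satisfies the Jacobi identity because $\varphi([a,b])=[\varphi(a),\varphi(b)]$. The kernel $C$ of $N\to\fn$ is central. Hence $N=C\oplus\fn'$ for a subalgebra $\fn'$, and $[N,N]=\fn\Phi/\Phi_0$ meets $C$ trivially.
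\end{proof}

\begin{lemma}\label{lem:koszul}
Let $\Phi=U(\ff)\otimes(\Lambda^2\ft\oplus\Lambda^2\fs)$, and define $\varphi\colon\Phi\to\ff$ by $u\otimes z\wedge z'\mapsto u\cdot[z,z']$. Then the module $\ker\varphi$ is generated by $\Phi_0$ and the elements
\begin{gather}\label{eq:jac}
z\otimes z'\wedge z''+z'\otimes z''\wedge z+z''\otimes z\wedge z',\qquad z,z',z''\text{ related}.
\end{gather}
\end{lemma}

\begin{proof}
Write an element of $\ff\subset U(\ff)$ as $\sum_zu_zz$ and send it to $\sum_z\bar u_z\otimes z\in U(\fg)\otimes(\ft\oplus\fs)$, where the bar denotes the image in $U(\fg)$. This map $\delta$ satisfies $\delta[x,y]=\bar x\delta(y)-\bar y\delta(x)$, so it is a module homomorphism on $\fr=\varphi(\Phi)$. On $\Phi/\fr\Phi$, the map $\delta\varphi$ induces the direct sum of the Koszul differentials
\begin{gather*}
U(\fg)\otimes\Lambda^2\ft\to U(\fg)\otimes\ft,\qquad U(\fg)\otimes\Lambda^2\fs\to U(\fg)\otimes\fs.
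\end{gather*}
By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $U(\fg)$ is a free right module over $F[T]$ and over $F[S]$. So the kernel of this direct sum is generated by the images of the elements~\eqref{eq:jac}. These elements lie in $\ker\varphi$. Modulo the submodule they generate, every element of $\ker\varphi$ therefore lies in $\ker\varphi\cap\fr\Phi$. The Lie algebra $\fr$ is free by the Shirshov--Witt theorem, and Lemma~\ref{lem:crossed} applies.
\end{proof}

The following statement is an analogue of Labute's theorem on the relation module of a one-relator Lie algebra~\cite{Labute}.

\begin{lemma}\label{lem:inert}
Let $\rho\in\fg$ be homogeneous, $\rho\notin\ft\cup\fs$. Then the kernel of $\varphi\colon U(\fg)\to\fg$, $u\mapsto u\cdot\rho$, consists of trivial syzygies.
\end{lemma}

\begin{proof}
The algebra $U=U(\fg)$ is the associative free product of $F[T]$ and $F[S]$, so its augmentation ideal is $U\ft\oplus U\fs$. This gives an exact sequence of left modules
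\begin{gather*}
0\to U\to U/U\ft\oplus U/U\fs\to F\to0.
\end{gather*}
The graded ideal $\fn$ generated by $\rho$ has lowest component $F\rho$, so $\fn\cap\ft=\fn\cap\fs=0$. By the PBW theorem, our sequence is a free resolution of $F$ over $U(\fn)$. Thus the second cohomology of $\fn$ vanishes with all coefficients, and its central extensions split.

By Lemma~\ref{lem:crossed}, it remains to show that $\ker\varphi\subseteq\fn U$. Let $\delta\colon\fg\to U(\fg/\fn)$ be the projection to $U\ft$ followed by reduction modulo $\fn U=U\rho U$. Again $\delta[x,y]=\bar x\delta(y)-\bar y\delta(x)$, whence $\delta(u\cdot\rho)=\bar u\,\delta(\rho)$.

The PBW theorem gives $\fg\cap U\ft=\ft$ and $\fg\cap U\fs=\fs$. So both components of $\rho$ in $U\ft\oplus U\fs$ are nonzero, and neither is a scalar multiple of~$\rho$. In the degree of $\rho$, the ideal $U\rho U$ equals $F\rho$. Hence $\delta(\rho)\ne0$. As $U(\fg/\fn)$ has no zero divisors, $u\cdot\rho=0$ implies $\bar u=0$.
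\end{proof}

\section{Free products of (generic) Poisson algebras}

Throughout this section $\Bbbk$ is arbitrary, and $A,B\in\M$ are nonzero algebras with coordinates $T$ and~$S$. Then $Z=T\sqcup S$ is a system of coordinates on the ring $E=A\otimes B$. For related letters $z$, $z'$, let $\pi_{zz'}\in E$ be their bracket in $A$ or in~$B$. The length of a word $w$ is denoted by~$|w|$.

\subsection{Symbols}

Let $\fh$ be one of the Lie algebras $\ff$, $\fg$ over~$\Bbbk$. In a Poisson algebra containing $E$ as a subring, every element of $\ff$ has a value.

\begin{definition}
A Poisson algebra $Q$ containing the ring $E$ \emph{has type $\fh$} if there is a set $W\supseteq Z$ of bracket monomials in $Z$, forming a basis of $\fh$, with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(i)] $Q$ is the polynomial ring over $E$ in the values of the monomials from $W\setminus Z$.
\item[(ii)] Put $Q_n=E[w\in W\mid 2\le|w|\le n]$. Every homogeneous element of $\ff$ of degree $n\ge2$ that vanishes in $\fh$ has its value in $Q_{n-1}$.
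\end{enumerate}
Then $W$ is a system of coordinates on $Q$, and the \emph{symbol} of $a\in Q_n$ is
\begin{gather*}
\sigma_n(a)=\sum_{|w|=n}\partial_w(a)\otimes w\in Q_n\otimes\fh_n.
\end{gather*}
\end{definition}

For an associative word $u=z_1\cdots z_j$ in $Z$, put $u\cdot a=\{z_1,\{\dots\{z_j,a\}\dots\}\}$.

\begin{lemma}\label{lem:symbol}
Let $Q$ have type $\fh$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] If $z\in Z$ and $a\in Q_n$, then $\{z,a\}$ lies in $Q_{n+1}$, has total degree at most one in the variables of length $n+1$, and has symbol $[z,\sigma_n(a)]$.
\item[\rm(b)] Given elements $g_i\in Q_d$, let $J_n$ be the ring ideal of $Q$ generated by all $u\cdot g_i$ with $|u|+d\le n$. Then $J=\bigcup J_n$ is the ideal generated by the $g_i$, and $\gr J=\bigoplus J_n/J_{n-1}$ is a graded module over the Lie $Q$-algebra $Q\otimes\fh$. For $a\in Q_m$ and $b\in J_n$, the bracket $\{a,b\}$ lies in $J_{m+n}$ and has class $\sigma_m(a)\bar b$.
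\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\{z,a\}=\sum_{|w|\le n}\partial_w(a)\{z,w\}$. By (ii), $\{z,w\}$ differs by an element of $Q_{|w|}$ from the linear combination of monomials from $W$ that represents $[z,w]$ in~$\fh$.

(b) The operator $\ad z$ maps $J_n$ to $J_{n+1}$. It induces a $Q$-linear operator on $\gr J$, since $\{z,ab\}-a\{z,b\}\in J_n$ for $b\in J_n$. Thus $\ff$ acts on $\gr J$. By the Jacobi identity, the bracket with the value of $\ell\in\ff_m$ maps $J_n$ to $J_{m+n}$ and induces the action of~$\ell$. The formula $\{a,b\}=\sum_{|w|\le m}\partial_w(a)\{w,b\}$ now gives $\{Q_m,J_n\}\subseteq J_{m+n}$, so $J$ is an ideal. Together with (ii), this inclusion shows that the action factors through~$\fh$. The same formula gives the class of $\{a,b\}$.
\end{proof}

In particular, if $a\in Q_m\cap J_m$ and $b\in Q_n\cap J_n$, then anti-commutativity of the bracket yields
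\begin{gather}\label{eq:peiffer}
\sigma_m(a)\bar a=0,\qquad \sigma_m(a)\bar b+\sigma_n(b)\bar a=0\qquad\text{in }\gr J.
\end{gather}
This applies to all the elements $u\cdot g_i$, whose symbols are $u\cdot\sigma_d(g_i)$ by~(a).

\subsection{The structure of a free product}

For $\M=\Pois$, let $W\supseteq Z$ be any set of bracket monomials forming a basis of~$\fg$. For $\M=\GP$, fix a linear order $\prec$ on nonassociative words in~$Z$. Let $W$ consist of the letters and, inductively, of the words $\{u,v\}$ such that $u,v\in W$, $u\prec v$, and $u$, $v$ are not two related letters.

\begin{proposition}\label{prop:basis}
The free product $R=A*B$ is the polynomial ring over $E$ in the values of the words from $W\setminus Z$. If $\M=\Pois$, then $R$ has type~$\fg$.
\end{proposition}

\begin{proof}
Let $\M=\GP$. The polynomial ring $E[W\setminus Z]$ has coordinates~$W$. Define the bracket of $u\prec v$ to be $\pi_{uv}$ for related letters, and the variable $\{u,v\}\in W$ otherwise. By Lemma~\ref{lem:coord}, we get a $\GP$-algebra generated by its subalgebras $A$ and~$B$. Homomorphisms from $A$ and $B$ to a $\GP$-algebra extend to a ring homomorphism by evaluating the words. This extension preserves the brackets of coordinates, which proves the universal property.

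Let $\M=\Pois$. The ring $P=E\otimes\Sym(\ff_{\ge2})$ has a basis of $\ff$ as a system of coordinates. By Lemma~\ref{lem:coord}, the Lie bracket of $\ff$ makes $P$ a Poisson algebra of type~$\ff$. Let $J$ be its ideal generated by the elements
\begin{gather*}
r_{zz'}=\{z,z'\}-\pi_{zz'}\in P_2,\qquad z,z'\text{ related}.
\end{gather*}
As before, Lemma~\ref{lem:coord} shows that $P/J$ has the universal property of $A*B$.

In the notation of Lemma~\ref{lem:koszul}, consider the module homomorphism $\theta\colon\Phi\to\gr J$ sending $1\otimes z\wedge z'$ to $\bar r_{zz'}$. Since $\sigma_2(r_{zz'})=[z,z']$, it kills $\Phi_0$ by~\eqref{eq:peiffer}. For related $z$, $z'$, $z''$, the Jacobi identities in $P$ and in the corresponding factor give
\begin{gather*}
\sum_{\rm cyc}\{z,r_{z'z''}\}
=-\sum_{\rm cyc}\sum_t\partial_t(\pi_{z'z''})(r_{zt}+\pi_{zt})
=-\sum_{\rm cyc}\sum_t\partial_t(\pi_{z'z''})r_{zt}\in J_2,
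\end{gather*}
where $t$ runs over the letters related to~$z$. The class of this element in $J_3/J_2$ is zero, so $\theta$ kills the elements~\eqref{eq:jac}. By Lemma~\ref{lem:koszul}, $\theta$ factors through $\varphi\colon\Phi\to\fr$.

Choose a basis $V$ of $\fr$ consisting of elements $v=u\cdot[z,z']$, and put $r_v=u\cdot r_{zz'}$. We have just shown that the $r_v$ with $|v|=n$ generate the $P$-module $J_n/J_{n-1}$. Hence all the $r_v$ together generate $J$ as a ring ideal. Now $P$ is the polynomial ring over $E$ in $(W\setminus Z)\cup V$, and
\begin{gather*}
v-r_v=u\cdot\pi_{zz'}\in P_{|v|-1}.
\end{gather*}
Replacing each $v$ by $r_v$ is thus a triangular change of variables preserving every~$P_n$. Consequently $P/J=E[W\setminus Z]$, and the image of $P_n$ is generated over $E$ by the $w\in W$ with $|w|\le n$. The last display also gives property~(ii).
\end{proof}

For both varieties we write $R_n=E[w\in W\mid 2\le|w|\le n]$, so that $R_1=E$.

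\subsection{Regular zeros}

\begin{definition}
A \emph{regular zero} of $g\in R_d$ is a ring homomorphism $\chi$ from $R_d$ to a field $F$ such that $\chi(g)=0$ and
\begin{itemize}\itemsep=0pt
\item if $d\ge2$, then $\chi(\partial_wg)\ne0$ for some $w\in W$ of length $d$;
\item if $d=1$, then $\chi(\partial_tg)\ne0$ and $\chi(\partial_sg)\ne0$ for some $t\in T$, $s\in S$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:zero}
A regular zero $\chi$ of $g$ extends to a ring homomorphism $R\to F$ vanishing on~$(g)$. This extension also vanishes on $(f)$ whenever $ef\in(g)$ for some $e\in R_d$ with $\chi(e)\ne0$.
\end{proposition}

\begin{proof}
The second claim follows from the first. Indeed, the elements $a$ with $e^na\in(g)$ for some $n$ form an ideal, because $e^{n+1}\{b,a\}=e\{b,e^na\}-n\{b,e\}e^na$. We prove the first claim in three cases.

\emph{Case $\M=\GP$, $d\ge2$.} Let $W'$ consist of the words from $W$ that do not have $w$ as a nonassociative subword. The subring $R'$ generated by $E$, $W'$ and $w$ contains~$R_d$. Let $Q$ be the quotient of $R'[1/\partial_wg]$ by the ring ideal generated by~$g$. Extending $\chi$ to $R'$ arbitrarily, we obtain a ring homomorphism $Q\to F$.

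The ring $Q$ has coordinates~$W'$. For $u\prec v$ in $W'$, define their bracket to be $\pi_{uv}$ if they are related letters, and the class of the word $\{u,v\}\in W'\cup\{w\}$ otherwise. By Lemma~\ref{lem:coord}, the maps $A,B\to Q$ are homomorphisms. The induced homomorphism $R\to Q$ sends every word from $W'\cup\{w\}$ to its class, by induction on length. So it kills $g$, and $R\to Q\to F$ is the required extension.

\emph{Case $\M=\GP$, $d=1$.} Let $Q$ be obtained from $E/gE$ by inverting $\partial_tg$ and $\partial_sg$; then $\chi$ factors through~$Q$. The module $\Omega_{Q/\Bbbk}$ has a basis consisting of all $dz$ with $z\ne t,s$ and the element
\begin{gather*}
\alpha=\sum_{z\in T}\partial_z(g)\,dz=-\sum_{z\in S}\partial_z(g)\,dz.
\end{gather*}
The modules $Q\otimes_A\Omega_{A/\Bbbk}$ and $Q\otimes_B\Omega_{B/\Bbbk}$ embed into it as the spans of two parts of this basis that have only $\alpha$ in common. The brackets of $A$ and $B$ define alternating forms on these two submodules, and the forms therefore have a common alternating extension~$\omega$. Put $\{a,b\}=\omega(da,db)$ on~$Q$. Then $A,B\to Q$ are homomorphisms, and we finish as before.

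\emph{Case $\M=\Pois$.} Put $\rho=\sum_{|w|=d}\chi(\partial_wg)w\in F\otimes\fg$. Regularity says exactly that $\rho$ satisfies the hypothesis of Lemma~\ref{lem:inert}. Starting with $\chi_d=\chi$, we construct successive extensions $\chi_n\colon R_n\to F$ that kill all $u\cdot g$ with $|u|+d\le n$. Their union will vanish on $(g)$ by Lemma~\ref{lem:symbol}(b).

Suppose $\chi_{n-1}$ is given. Extend it to $\chi'\colon R\to F$ by sending the variables of length at least $n$ to zero. An extension $\chi_n$ of $\chi_{n-1}$ is determined by a linear functional $\lambda$ on $F\otimes\fg_n$, through $\chi_n(w)=\lambda(w)$ for $|w|=n$. By Lemma~\ref{lem:symbol}(a),
\begin{gather*}
\chi_n(u\cdot g)=\lambda(u\cdot\rho)+\chi'(u\cdot g),\qquad |u|=n-d.
\end{gather*}
Hence a suitable $\lambda$ exists provided that, for finite sums over $|u|=n-d$ with $c_u\in F$,
\begin{gather}\label{eq:compat}
\sum c_u\,u\cdot\rho=0\quad\Longrightarrow\quad\sum c_u\,\chi'(u\cdot g)=0.
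\end{gather}

Filter $J=(g)$ as in Lemma~\ref{lem:symbol}(b), and regard $F$ as an $R$-algebra through~$\chi'$. Then $F\otimes_R\gr J$ is a module over $F\otimes\fg$. Consider the module homomorphism
\begin{gather*}
\theta\colon U(F\otimes\fg)\to F\otimes_R\gr J,\qquad 1\mapsto1\otimes\bar g.
\end{gather*}
The symbol of $u\cdot g$ specializes under $\chi'$ to $u\cdot\rho$. So by~\eqref{eq:peiffer}, $\theta$ kills the trivial syzygies of the map $u\mapsto u\cdot\rho$. By Lemma~\ref{lem:inert}, it kills the whole kernel of this map. The hypothesis of~\eqref{eq:compat} thus gives $\sum c_u\otimes\overline{u\cdot g}=0$ in $F\otimes_R(J_n/J_{n-1})$. Since $\chi'(J_{n-1})=0$, the rule $c\otimes\bar b\mapsto c\chi'(b)$ is a well-defined functional on this space. Applying it proves~\eqref{eq:compat}.
\end{proof}

\section{The Freiheitssatz for free products}

\subsection{One defining relation}

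\begin{lemma}\label{lem:high}
In the notation of the previous section, suppose that $E$ is a domain and $f\in R_d\setminus R_{d-1}$, $d\ge2$. If $\chr\Bbbk=p>0$, suppose also that $f$ has degree less than $p$ in each variable of length~$d$. Then $(f)\cap R_{d-1}=0$.
\end{lemma}

\begin{proof}
Let $C$ be the polynomial ring in the variables of length $d$ over the fraction field of $R_{d-1}$. Choose an irreducible factor $g$ of $f$ in $C$, scaled so that $g\in R_d$. Then $ef\in gR_d$ for some nonzero $e\in R_{d-1}$. If $w$ is a variable of length $d$ occurring in $g$, then $\partial_wg$ is nonzero by the assumption on degrees, and so is not divisible by~$g$. Hence the map from $R_d$ to the fraction field of $C/gC$ is a regular zero of~$g$. It is injective on $R_{d-1}$, and Proposition~\ref{prop:zero} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\chr\Bbbk=0$, and let $\M$ be the variety of generic Poisson algebras or that of Poisson algebras. Let $A$, $B$ be $\M$-domains with fraction fields $K$, $L$, and let $f\in A*B$. The following are equivalent:
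\begin{enumerate}\itemsep=0pt
\item[\rm(i)] $(A*B)/(f)$ has a quotient domain into which both $A$ and $B$ map injectively;
\item[\rm(ii)] the image of $f$ in $K*L$ is not an invertible element of the subring $K\otimes L$.
\end{enumerate}
If $\Bbbk$ is algebraically closed, then {\rm(ii)} means that this image is not of the form $ab$ with $a\in K^\times$, $b\in L^\times$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basis}, $R=K*L$ is a polynomial ring over $E=K\otimes L$. The ring $E$ is reduced in characteristic zero, so (ii) says that $f$ is not invertible in~$R$. The last sentence of the theorem is the units theorem of Rosenlicht and Sweedler~\cite{Sw}: over an algebraically closed field, every unit of a tensor product of two fields is a decomposable tensor.

Under (i), there is a homomorphism from $R$ to the fraction field of the quotient domain, and it kills~$f$. This gives~(ii). Conversely, let $f$ be noninvertible in~$R$. It suffices to prove that $(f)\ne R$. Indeed, $R/(f)$ then maps to an $\M$-field, into which the fields $K$ and $L$ necessarily embed.

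Choose a ring homomorphism from $R$ to an algebraically closed field that kills~$f$. Let $\bar\Bbbk$, $\bar K$, $\bar L$ be the algebraic closures of the images of $\Bbbk$, $K$, $L$ in that field. Then $\bar K$ and $\bar L$ are $\M$-fields over $\bar\Bbbk$ with the same coordinates as $K$ and~$L$. Their free product over $\bar\Bbbk$ is $(\bar K\otimes_{\bar\Bbbk}\bar L)[W\setminus Z]$. Our ring homomorphism factors through it, so $f$ is not invertible there. We may therefore assume that $\Bbbk$ is algebraically closed, in which case $E$ is a domain.

If $f=0$ there is nothing to prove, and if $f\notin E$ we use Lemma~\ref{lem:high}. Let $0\ne f\in E$. Choose finite sets $T_0\subseteq T$, $S_0\subseteq S$ and finite extensions $K_0\subseteq K$ of $\Bbbk(T_0)$ and $L_0\subseteq L$ of $\Bbbk(S_0)$ such that $f\in E_0=K_0\otimes L_0$. The ring $E_0$ is a localization of the coordinate ring of a smooth variety. If $\fp$ is a minimal prime over $fE_0$, then $(E_0)_\fp$ is a discrete valuation ring. Let $g\in\fp$ be a uniformizer and $\kappa$ the residue field. We have $ef\in gE_0$ for some $e\in E_0\setminus\fp$.

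Since $\kappa$ is separable over $L_0$, the element $dg$ is nonzero in $\kappa\otimes_{E_0}\Omega_{E_0/L_0}$; see~\cite[Theorems~25.2 and~26.9]{Mats}. Thus $\partial_tg\notin\fp$ for some $t\in T_0$. By symmetry, $\partial_sg\notin\fp$ for some $s\in S_0$. As $E$ is a free $E_0$-module, it has a prime lying over~$\fp$. The map to the residue field of that prime is a regular zero of $g$ which does not kill~$e$. By Proposition~\ref{prop:zero}, $(f)\ne R$.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $\Bbbk$ be algebraically closed of characteristic zero, and let $A$, $B$ be $\M$-domains with coordinates. If $f\in A*B$ is not of the form $ab$ with $a\in A$, $b\in B$, then both $A$ and $B$ embed into $(A*B)/(f)$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:basis}, $A*B$ embeds into $K*L$ and meets $K\otimes L$ in $A\otimes B$. A tensor from $A\otimes B$ which is decomposable in $K\otimes L$ is decomposable in $A\otimes B$.
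\end{proof}

Over such a field, a free product of domains with coordinates is again one, by Proposition~\ref{prop:basis}. So the corollary covers any finite number of factors: take $A=A_1*\dots*A_{n-1}$ and $B=A_n$.

\begin{remark}
For general domains, the passage to fraction fields in Theorem~\ref{thm:main} cannot be avoided. Let $A=\Bbbk[u,v]/(u^2-v^3)$ with the zero bracket, let $B=\Bbbk[x]$, and put $h=2v\{u,x\}-3u\{v,x\}$. From $\{u^2-v^3,x\}=0$ we get $uh=0$, so $u\in(1-h)$. Nevertheless, $1-h$ is not in the image of $A\otimes B$. Indeed, give $u$, $v$, $x$ the weights $3$, $2$, $0$. Then $h$ has weight $5$, and $A*B$ agrees with $\Bbbk[u,v]*B$ in weights below $6$, where Proposition~\ref{prop:basis} applies.
\end{remark}

\begin{theorem}\label{thm:eq}
Let $\Bbbk$ be arbitrary, and let $A$ be an $\M$-domain with coordinates, for example an $\M$-field or a free algebra. Let $f\in A*\M(x)$, $f\notin A$. If $\chr\Bbbk=p>0$, assume that $\deg_xf<p$. Then $(f)\cap A=0$.
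\end{theorem}

\begin{proof}
Here $B=\M(x)=\Bbbk[x]$ and $E=A[x]$. The free product is graded by the degree in $x$, and every word from $W\setminus Z$ contains~$x$. So the degree of $f$ in each such word is at most $\deg_xf$. If $f\notin E$, the claim follows from Lemma~\ref{lem:high}. If $f\in A[x]$, then its irreducible factors over the fraction field of $A$ are separable. Thus $f$ has a root in a separable algebraic extension of that field, and this extension is an $\M$-field.
\end{proof}

\begin{remark}\label{rem:p}
In characteristic $p$, the conclusion fails in every degree $n\ge p$, already for $A=\M(x_1,x_2)$. If $p\mid n$, take $f=x^n-x_1$; then $\{x_1,x_2\}=\{x_2,f\}\in(f)$. If $p\nmid n$, take $f=1+x^{n-p}\{x_1,x\}^p$. Modulo $f$, both $x$ and $\{x_1,x\}$ are invertible, hence so is $\{x_1,f\}=nx^{n-p-1}\{x_1,x\}^{p+1}$, and $1\in(f)$. The first example also shows that in characteristic $p$ no variety of $\GP$-algebras with a nonzero bracket satisfies the Freiheitssatz.
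\end{remark}

\begin{corollary}\label{cor:closed}
Let $\chr\Bbbk=0$. A nonzero algebra from $\M$ embeds into an algebra that is algebraically closed in $\M$ if and only if it is a domain.
\end{corollary}

\begin{proof}
The equations $ax=1$ show that a nonzero algebraically closed algebra is a field. Conversely, let $K_0$ be the fraction field of an $\M$-domain. By Theorem~\ref{thm:eq}, for every $\M$-field $K$, each element of $K*\M(x)$ outside $K$ has a root in an $\M$-field containing~$K$. Well-order $K_0*\M(x)$. For each of its elements in turn, adjoin a root unless its image over the field built so far belongs to that field, and take unions at limit steps. Call the result $K_1$, repeat to obtain $K_2,K_3,\dots$, and put $K=\bigcup K_i$. An element of $K*\M(x)$ outside $K$ comes from some $K_i*\M(x)$, and at no stage does it belong to the field of coefficients. Hence it has a root in $K_{i+1}$.
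\end{proof}

\subsection{Several defining relations}

The next proof follows the scheme familiar from groups and Lie algebras (cf.~\cite{Rom,Kh,Kr}), in which one bounds the rank of a matrix of Fox derivatives. The enveloping rings involved were studied in~\cite{Um,KSU}.

\begin{theorem}\label{thm:many}
Let $\chr\Bbbk=0$ and $m<n$. If the algebra $Q=\M(x_1,\dots,x_n)/(f_1,\dots,f_m)$ is nonzero and has no nonzero nilpotent elements, then some $n-m$ of the $x_i$ freely generate a free subalgebra of~$Q$.
\end{theorem}

\begin{proof}
The localization $K$ of $Q$ at a minimal prime is an $\M$-field. Let $a=(a_1,\dots,a_n)$ be the images of the generators in $K$, and let $T$ be a linearly ordered transcendence basis of~$K$.

Let $\mathcal U$ be the ring of operators on $K*\M(y)$ generated by the multiplications and brackets with elements of~$K$. The map $u\mapsto u(y)$ identifies $\mathcal U$ with the component of degree one in $y$; it is injective because any element may be substituted for~$y$. By Proposition~\ref{prop:basis}, a left $K$-basis of $\mathcal U$ consists of all products $\ad t_1\cdots\ad t_j$, $t_i\in T$, for $\GP$, and of those with $t_1\le\dots\le t_j$ for $\Pois$. For the filtration by $j$, the associated graded ring is the free algebra $K\langle T\rangle$ or the polynomial algebra $K[T]$, respectively. In the first case $\mathcal U$ has a weak algorithm, so it is a free ideal ring and embeds into a skew field~\cite[Chapters~2 and~7]{Cohn06}. In the second case it embeds into a skew field because its graded ring is an Ore domain~\cite{Cohn61}. Denote the skew field by~$\Delta$.

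For $h\in\M(x_1,\dots,x_n)$, write the part of $h(a+y)\in K*\M(y_1,\dots,y_n)$ that is linear in $y$ as $\sum u_i(y_i)$. Put $\nabla h=(u_1,\dots,u_n)\in\mathcal U^n$. If $h(a)=0$, then
\begin{gather*}
\nabla(bh)=b(a)\nabla h,\qquad \nabla\{b,h\}=\ad b(a)\,\nabla h
\end{gather*}
for all $b$. Moreover, by the definition of localization, $bh\in(f_1,\dots,f_m)$ for some $b$ with $b(a)\ne0$. Thus $h(a)=0$ implies that $\nabla h$ lies in the left $\Delta$-span of $\nabla f_1,\dots,\nabla f_m$. This span meets some coordinate subspace of dimension $r=n-m$ trivially, say that of the first $r$ coordinates. So $\nabla h=0$ for every $h\in\M(x_1,\dots,x_r)$ with $h(a)=0$.

Let $A_0$ be the subalgebra generated by $a_1,\dots,a_r$, let $K_0$ be its fraction field, and put $R=K_0*\M(y_1,\dots,y_r)$. A transcendence basis of $K_0$ extends to one of~$K$. By the description of $\mathcal U$ above, the linear part of $h(a+y)$ vanishes already in $R$ for each such~$h$. Hence $a_i\mapsto a_i+\varepsilon y_i$ defines a homomorphism $A_0\to R[\varepsilon]$, where $\varepsilon$ is a scalar with $\varepsilon^2=0$. It extends to $K_0$, and then to $R$ by $y_i\mapsto y_i$. We obtain a derivation $\delta$ of both operations of $R$ with $\delta(a_i)=y_i$ and $\delta(y_i)=0$.

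Now let $h\in\M(x_1,\dots,x_r)$ and $h(a)=0$. Taylor's formula gives $h(a+y)=\sum_j\delta^j(h(a))/j!=0$. Substituting $y_i-a_i$ for $y_i$, we get $h(y)=0$ in~$R$. Since $\M(y_1,\dots,y_r)$ embeds into $R$ by Proposition~\ref{prop:basis}, $h=0$.
\end{proof}

\end{document}
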